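# The Hu–Tan dilogarithm identity by counting edges of the Farey graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu and Tan proved a dilogarithm identity for the simple closed geodesics on a hyperbolic one-holed torus. They deduced it from the Luo–Tan decomposition of the unit tangent bundle of a four-holed sphere. We give a short direct proof from the trace identities and the five-term relation. The constant $\pi^2/2=3\cdot\pi^2/6$ appears because a triangulated $n$-gon has $2n-3$ edges.

## 1. Introduction

Let $L(s)=\sum_{n\ge1}s^n/n^2+\frac12\log s\,\log(1-s)$ be the Rogers dilogarithm, extended continuously to $[0,1]$. Let $T$ be a hyperbolic torus with one geodesic boundary component of length $k>0$, or with one cusp, in which case $k=0$.

**Theorem** (Hu–Tan [HT, Theorems 1 and 2]). *For $b>0$ put*

$$
H(b)=L\left(\frac{\cosh\frac k2+1}{\cosh\frac k2+\cosh b}\right)
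+2L\left(\frac{\cosh(\frac k4+\frac b2)}{\cosh(\frac k4)\,e^{b/2}}\right)
-2L\left(\frac{2\sinh\frac b2}{(1+e^{-k/2})\,e^{b/2}}\right).
$$

*Then*

$$\sum_v H(b_v)=\frac{\pi^2}{2},$$

*where $v$ runs over the unoriented non-peripheral simple closed geodesics on $T$, and $b_v$ is the length of $v$.*

**Previous work.** The only proof I know of in the literature is the original one. It has three stages.

1. It applies the Luo–Tan identity [LT] to a four-holed sphere. That identity is proved by decomposing the unit tangent bundle, up to a null set, according to how geodesics first meet themselves or the boundary. The volumes of the pieces come from Bridgeman's formula [Br] and a further computation for "lassos".
2. It transfers the result to the torus through two branched covers of a common orbifold.
3. It rewrites the summand, first obtained in terms of orthogeodesics, as $H(b)$. The details of this calculation are omitted in [HT].

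The cusped case is then obtained by letting $k\to0$.

For McShane's identity, Bowditch [B1] found an elementary proof using traces. Proofs of that kind exist for several related identities [TWZ, HTZ, OS], but I know of none for the theorem above.

**What is new.** We give a direct proof that replaces all three stages and treats every $k\ge0$ at once. It uses no geodesic flow, volume computation or auxiliary surface, and it assumes no identity of McShane, Bridgeman or Luo–Tan type. It also puts the theorem in the shorter form

$$
\sum_v\left\{2L(e^{-b_v})+L\left(\frac1{1+e^{b_v+k/2}}\right)+L\left(\frac1{1+e^{b_v-k/2}}\right)\right\}=\frac{\pi^2}2. \tag{1}
$$

The idea is to put a positive weight on each directed edge of the Farey graph. The two weights on an edge add up to $\pi^2/6$, and the weights leaving a vertex $v$ add up to $\pi^2/3-2L(e^{-b_v})$. Summing over the vertices of a large triangulated polygon gives (1). The edges that leave the polygon supply the last two terms of the summand.

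**Borrowed ideas.** Working with traces on the Farey graph, and the growth estimate of Lemma 3, are due to Bowditch [B1, B2]. McShane [Mc] summed a divergent series of angles in two ways, by complementary pairs and by Dehn twist orbits. He made this rigorous by differentiating on Teichmüller space and then degenerating the surface. We use the same two groupings, with different weights and a finite count. Series like the one in Lemma 2(b) occur in [JLTT], and Sanford [Sa] sums such series by telescoping the five-term relation. We prove what we need of all this below.

## 2. Standard facts

The proof takes only the following classical facts as given.

**The dilogarithm** [Ro]. Write $\zeta=\pi^2/6$. We have $L(0)=0$ and $L>0$ on $(0,1]$. For $0<p,q<1$,

$$L(p)+L(1-p)=\zeta, \tag{2}$$

$$L(p)+L(q)=L(pq)+L\left(\frac{p(1-q)}{1-pq}\right)+L\left(\frac{q(1-p)}{1-pq}\right). \tag{3}$$

It is clear from the definition that $L(s)\le C_0\sqrt s$ on $[0,1]$ for some constant $C_0$.

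**The Farey graph** [B2, TWZ]. The geodesics $v$ are the vertices of the Farey tessellation of the oriented disc by ideal triangles. Two vertices are adjacent, written $v\sim w$, when the geodesics meet exactly once. Call $x_v=2\cosh(b_v/2)>2$ the *trace* of $v$. Only finitely many vertices have trace below a given bound, because the length spectrum is discrete.

**The trace identities** [Go, TWZ]. Put

$$\kappa=e^{k/4},\qquad \delta=(\kappa-\kappa^{-1})^2=2\cosh\tfrac k2-2.$$

Suppose that the ends of an edge have traces $x,y$, and that the third vertices of the two triangles on this edge have traces $z,z'$. Then

$$z+z'=xy,\qquad zz'=x^2+y^2+\delta. \tag{4}$$

These are Fricke's identities for $\operatorname{tr}AB$ and $\operatorname{tr}AB^{-1}$. Here $A,B\in \mathrm{SL}_2(\mathbb R)$ are holonomy generators with traces $x,y$, and their commutator has trace $-2\cosh(k/2)$.

## 3. The summand

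Fix $b>0$ and let $u=e^{-b}$. For $t>0$ put

$$
g(t)=L\left(\frac{1-u}{1+t}\right),\qquad
Q(t)=\frac{t(1-u)^2}{(t+u)(1+ut)}=\frac{\cosh b-1}{\cosh b+\cosh(\log t)}.
$$

**Lemma 1.** *For all $t>0$,*

$$L(Q(t))=g(ut)-g(t)+g(u/t)-g(1/t), \tag{5}$$

$$g(t)+g(u/t)=L(1-u)+L\left(\frac1{1+t}\right)-L\left(\frac u{u+t}\right). \tag{6}$$

*Proof.* Both are instances of (3). For (5), take $p=\frac{1-u}{1+ut}$ and $q=\frac{1-u}{1+u/t}$. Then $pq=Q(t)$ and

$$1-p=\frac{u(1+t)}{1+ut},\qquad 1-q=\frac{u(1+t)}{t+u},\qquad 1-pq=\frac{u(1+t)^2}{(t+u)(1+ut)}.$$

So the last two arguments in (3) are $\frac{1-u}{1+t}$ and $\frac{1-u}{1+1/t}$.

For (6), take $p=1-u$ and $q=\frac1{1+t}$. The three arguments on the right of (3) are $\frac{1-u}{1+t}$, $\frac{1-u}{1+u/t}$ and $\frac u{u+t}$. ∎

Now let $t=e^{k/2}$. The three arguments of $L$ in the definition of $H(b)$ are

$$1-Q(t),\qquad 1-\frac{1-u}{1+t},\qquad \frac{1-u}{1+1/t}.$$

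By (2) and (5),

$$
\begin{aligned}
H(b)&=3\zeta-L(Q(t))-2g(t)-2g(1/t)\\
&=3\zeta-\big[g(t)+g(u/t)\big]-\big[g(1/t)+g(ut)\big].
\end{aligned}
$$

Apply (6) at $t$ and at $1/t$. By (2), $L(\frac1{1+t})+L(\frac1{1+1/t})=\zeta$ and $L(1-u)=\zeta-L(u)$. Therefore

$$H(b)=2L(e^{-b})+L\left(\frac1{1+e^{b+k/2}}\right)+L\left(\frac1{1+e^{b-k/2}}\right). \tag{7}$$

It remains to prove (1).

## 4. The weights

Let $v\to w$ be a directed edge, and put $x=x_v$ and $y=x_w$. Let $z$ and $z'$ be the traces of the third vertices of the triangles on its left and on its right. Define

$$
\rho(v,w)=\frac{\kappa z+\kappa^{-1}z'}{x^2+\delta},\qquad
\omega(v,w)=L\left(\frac1{1+\rho(v,w)^2}\right).
$$

For a cusped torus, $\rho(v,w)$ is simply $y/x$. The general formula was suggested by shear coordinates (see [FG]), which we do not otherwise use.

Since $\kappa\ge1$ and $x>1$, (4) gives $\rho(v,w)\ge y/(\kappa(1+\delta)x)$. Hence

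$$0<\omega(v,w)\le \frac{C_0}{\rho(v,w)}\le C\,\frac{x_v}{x_w},\qquad\text{where } C=C_0\kappa(1+\delta). \tag{8}$$

List the neighbours of a vertex $v$ as $(w_n)_{n\in\mathbb Z}$, so that the triangle on the left of $v\to w_n$ has third vertex $w_{n+1}$.

**Lemma 2.** *Let $v$ be a vertex and let $b=b_v$.*

*(a) For each neighbour $w$ of $v$, we have $\omega(v,w)+\omega(w,v)=\zeta$.*

*(b) $\displaystyle\sum_{n\in\mathbb Z}\omega(v,w_n)=2\zeta-2L(e^{-b})$.*

*(c) $\displaystyle\lim_{n\to\pm\infty}\omega(w_n,w_{n\pm1})=L\left(\frac1{1+e^{b\mp k/2}}\right)$.*

*Proof.* (a) Reversing the edge exchanges left and right. By (4),

$$(\kappa z+\kappa^{-1}z')(\kappa z'+\kappa^{-1}z)=(z+z')^2+\delta zz'=(x^2+\delta)(y^2+\delta).$$

So $\rho(v,w)\rho(w,v)=1$, and (a) follows from (2).

(b) Put $\beta=b/2$, $x=x_v=2\cosh\beta$ and $y_n=x_{w_n}$. By (4),

$$y_{n+1}+y_{n-1}=xy_n,\qquad y_{n+1}y_{n-1}-y_n^2=x^2+\delta.$$

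The first equation gives $y_n=a_+e^{n\beta}+a_-e^{-n\beta}$ for real constants $a_\pm$. The second then gives $4a_+a_-\sinh^2\beta=x^2+\delta$. Since $y_n>0$, both $a_+$ and $a_-$ are positive. Thus

$$
\rho(v,w_n)=\frac{\kappa y_{n+1}+\kappa^{-1}y_{n-1}}{x^2+\delta}=r_+e^{n\beta}+r_-e^{-n\beta},
\qquad r_\pm=\frac{2a_\pm\cosh(\beta\pm\frac k4)}{x^2+\delta}>0.
$$

We have

$$4\cosh(\beta+\tfrac k4)\cosh(\beta-\tfrac k4)=2\cosh b+2\cosh\tfrac k2=x^2+\delta,$$

so $r_+r_-=1/(4\sinh^2\beta)$. Hence $\rho(v,w_n)=\cosh(\theta+n\beta)/\sinh\beta$ for some real $\theta$, and

$$\frac1{1+\rho(v,w_n)^2}=\frac{\cosh b-1}{\cosh b+\cosh(2\theta+nb)}=Q(t_n),\qquad t_n=e^{2\theta+nb}.$$

By (5),

$$\omega(v,w_n)=\big[g(t_{n-1})-g(t_n)\big]+\big[g(1/t_{n+1})-g(1/t_n)\big].$$

Summed over $n\in\mathbb Z$, each bracket telescopes to $g(0^+)-g(\infty)=L(1-e^{-b})=\zeta-L(e^{-b})$.

(c) The vertex $v$ lies on the left of $w_n\to w_{n+1}$ and on the right of $w_n\to w_{n-1}$. So by (4),

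$$\rho(w_n,w_{n\pm1})=\frac{\kappa^{\pm1}x+\kappa^{\mp1}(y_ny_{n\pm1}-x)}{y_n^2+\delta}.$$

As $n\to\pm\infty$, we have $y_n\to\infty$ and $y_{n\pm1}/y_n\to e^\beta$. The expression therefore tends to $\kappa^{\mp1}e^\beta$, whose square is $e^{b\mp k/2}$. ∎

## 5. The count

Let $P_0$ be a Farey triangle whose three traces have the smallest possible sum. Obtain the polygon $P_{N+1}$ from $P_N$ by attaching the Farey triangle on the outside of each side. Each new vertex is the *child* of the two ends of that side, which are its *parents*. The polygons $P_N$ exhaust the tessellation, so every edge other than the sides of $P_0$ joins a parent to a child. Let $V_N$ be the vertex set of $P_N$.

**Lemma 3.** *If a vertex has trace $z$ and its parents have traces $x,y$, then $z\ge xy/2$. Moreover, $\sum_v1/x_v<\infty$.*

*Proof.* Let $z'=xy-z$ be the trace of the other common neighbour of the two parents. If both parents lie in $V_0$, then $z\ge z'$ by the choice of $P_0$. Otherwise one parent, say the one with trace $x$, is itself the child of the vertices with traces $y$ and $z'$. By induction $x\ge yz'/2>z'$, so $z'<x<xy/2$. In both cases $z\ge xy/2$.

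Let $m=\min_{v\in V_0}x_v/2>1$. Fix a side of $P_0$ and label its ends $(1,0)$ and $(0,1)$. Label each vertex beyond this side by the sum of the labels of its parents. These are the usual Farey labels, so they are distinct. Since $z/2\ge(x/2)(y/2)$, the vertex labelled $(i,j)$ has trace at least $2m^{i+j}$. Summing over the three sides gives $\sum_v1/x_v\le\frac32\sum_{i,j\ge0}m^{-i-j}<\infty$. ∎

**Proof of the theorem.** Let $E_N$ be the total weight of the directed edges that start in $V_N$ and end outside $V_N$. The triangulated polygon $P_N$ has $2|V_N|-3$ edges, counting sides and diagonals, and these are all the edges with both ends in $V_N$. By Lemma 2(b) and 2(a),

$$\sum_{v\in V_N}\big(2\zeta-2L(e^{-b_v})\big)=\sum_{v\in V_N}\sum_{w\sim v}\omega(v,w)=(2|V_N|-3)\zeta+E_N.$$

That is, for every $N$,

$$\sum_{v\in V_N}2L(e^{-b_v})+E_N=3\zeta=\frac{\pi^2}2. \tag{9}$$

It remains to find the limit of $E_N$. Every edge counted by $E_N$ runs from a parent to a child. Assign each parent-to-child edge $v'\to w$ to the *other* parent $v$ of $w$. By (8) and Lemma 3, its weight satisfies

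$$\omega(v',w)\le C\,\frac{x_{v'}}{x_w}\le\frac{2C}{x_v}. \tag{10}$$

Write $E_N=\sum_vE_N(v)$, where the sum is over all vertices and $E_N(v)$ is the contribution of the edges assigned to $v$.

Fix $v$. Shift the numbering of its neighbours so that $w_0,w_1$ are its parents, or the other two vertices of $P_0$ if $v\in V_0$. The remaining neighbours are the children of $v$. For $n\ge1$ the parents of $w_{n+1}$ are $v$ and $w_n$, and for $n\le0$ the parents of $w_{n-1}$ are $v$ and $w_n$. So the edges assigned to $v$ are exactly those of the two rays

$$w_1\to w_2\to w_3\to\cdots\qquad\text{and}\qquad w_0\to w_{-1}\to w_{-2}\to\cdots.$$

If a vertex lies in $V_N$, so do its parents. Each ray therefore leaves $V_N$ at most once, and (10) gives

$$0\le E_N(v)\le 4C/x_v\qquad\text{for all }N.$$

Once $v\in V_N$, each ray starts in the finite set $V_N$ and so leaves it exactly once. As $N\to\infty$, the exit edge moves to infinity along the ray. By Lemma 2(c),

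$$\lim_{N\to\infty}E_N(v)=L\left(\frac1{1+e^{b_v-k/2}}\right)+L\left(\frac1{1+e^{b_v+k/2}}\right).$$

Since $\sum_v1/x_v<\infty$, dominated convergence lets us take the limit of $\sum_vE_N(v)$ term by term. Letting $N\to\infty$ in (9) now gives (1), which by (7) is the theorem. ∎
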